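\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{definition}[lemma]{\sc Definition}
\newtheorem{proposition}[lemma]{\sc Proposition}
\newtheorem{theorem}[lemma]{\sc Theorem}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\dimB}{\overline{\dim}_B}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\qed}{\hfill\rule{5pt}{5pt}\medskip}

\begin{document}

\begin{center}
{\large\bf On the singularity of complex Bernoulli convolutions\\
with non-Pisot parameters}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\small {\bf Abstract.} Let $\nu_\lambda$ be the law of $\sum\pm\lambda^n$,
where the signs are fair and independent, $\lambda$ is not real and
$2^{-1/2}<|\lambda|<1$. We prove that $\nu_\lambda$ is singular for infinitely
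many $\lambda$ whose inverse is not a complex PV number. Such parameters
accumulate at every point of the circle $|\lambda|=2^{-1/2}$, and their Mahler
measure can be made arbitrarily large. The corresponding measures have a
support of dimension less than two, although their Fourier transform vanishes
at infinity. We also give an explicit infinite family.}
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

The question of which {\it Bernoulli convolutions} are singular goes back to
\cite{JW,Erd}. Given $0<|\lambda|<1$, the measure in question is the law
$\nu_\lambda$ of $\sum_{n\ge0}\pm\lambda^n$, the signs being independent and
equally likely. For real $\lambda\in(1/2,1)$, it is absolutely continuous for
almost every $\lambda$ \cite{Sol} and singular when $1/\lambda$ is a
Pisot--Vijayaraghavan (PV) number \cite{Erd,Gar}. Non-PV parameters without an
$L^2$ density were found in \cite{FW}. The first singular ones appeared only
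in 2026 \cite{OA}: the inverses of the quartic Salem numbers in $(1,2)$ and of
one root of a polynomial of degree $31$. See also \cite{CFMZ} for an entropy
criterion at real algebraic parameters.

This paper deals with non-real $\lambda$. The support $A_\lambda$ of
$\nu_\lambda$ is then the planar attractor of the maps
$z\mapsto\lambda z\pm1$, studied in \cite{BH,Bou,Ban,CKW}. Put
$$
\rho:=2^{-1/2}\qquad\hbox{and}\qquad
U:=\{\lambda\in\mathbb C\setminus\mathbb R\;;\;\rho<|\lambda|<1\}.
$$
Inside the {\it critical circle} $|\lambda|=\rho$, the set $A_\lambda$ has zero
area for trivial reasons. In $U$, Solomyak and Xu \cite{SX} obtained absolute
continuity for almost every parameter of a subregion. Shmerkin and Solomyak
\cite{SS} proved it for all $\lambda\in U$ outside a set of Hausdorff dimension
zero. Hare and Sidorov \cite{HS} showed that $A_\lambda$ has interior points
whenever $\lambda\in U$ and $|\lambda|>2^{-1/4}$.

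Much less is known about the singular parameters in $U$, whose description is
asked for in \cite{SS}. They include the inverses of {\it complex PV numbers}
\cite{SX}, {\em i.e.}, of non-real algebraic integers $\beta$ whose conjugates
other than $\beta,\bar\beta$ lie in the open unit disc. Also,
$\nu_{i\sqrt t}$ is a linear image of $\nu_t\times\nu_t$, so the examples of
\cite{OA} give finitely many further parameters on the imaginary axis. To our
knowledge no others have been found, and it was not known whether there are
infinitely many singular parameters of non-PV type.

We show that there are. The starting point is the familiar fact that one exact
overlap makes a self-similar measure singular if the parameter is close enough
to the critical one (compare \cite{KSS,Neu}). Here exact overlaps occur only at
countably many parameters, and the difficulty is to find some whose distance to
the critical circle is smaller than the loss caused by the overlap.

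In Section~1 we estimate this loss in terms of the number of nonzero
coefficients of a polynomial vanishing at $\lambda$, whatever its degree. In
Section~2 we construct polynomials with few nonzero coefficients and a zero
just outside the critical circle (Theorem~\ref{sparse}). The main result,
Theorem~\ref{main}, is proved in Section~3: non-PV parameters with
$\dim A_\lambda<2$ accumulate, to every finite order, along the whole circle.
Finally, Section~4 treats the explicit polynomials
$x^m(x^7-x^6+x^5+x^4-1)+1$ (Theorem~\ref{explicit}).

\section{Notation and preliminary facts}

{\bf 1.1. -- Power series with coefficients $0,\pm1$ --}
Let $\B$ be the set of series $1+\sum_{j\ge1}f_jz^j$ with
$f_j\in\{0,\pm1\}$. It is compact for locally uniform convergence in the unit
disc. The {\it weight} $w(P)$ of a polynomial $P\in\B$ is the number of its
nonzero coefficients. The next lemma is known (see \cite{Bou} for (i) and
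\cite{BBBP,SX} for (ii)), and we recall its proof.

\begin{lemma}\label{zeros}
Let $\lambda$ be non-real with $|\lambda|=\rho$. Then (i) some $F\in\B$
vanishes at $\lambda$, and (ii) $F'(\lambda)\ne0$ for every such $F$.
\end{lemma}

\noindent{\bf Proof.} (i) : Let $\rho<|z|<1$. If no element of $\B$ vanished
at $z$, compactness would give $|F(z)|\ge c>0$ on $\B$. The $2^n$ sums
$\sum_{j<n}a_jz^j$, $a_j\in\{0,1\}$, would then be $c|z|^n$-separated points
of a fixed disc, which is impossible since $2|z|^2>1$. Now let $z\to\lambda$
and use compactness again.

(ii) : Otherwise $\lambda$ and $\bar\lambda$ are multiple zeros of $F$, and
Jensen's formula gives $(r/\rho)^4\le(1-r^2)^{-1/2}$ for $\rho<r<1$. For
$r^2=4/5$ this reads $64/25\le\sqrt5$, which is false.\qed

We shall also use the following consequence of the partial fraction expansion
of $p'/p$. If $p$ is a polynomial of degree at most $N$ and $p'(z)\ne0$, then
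\begin{equation}\label{newton}
\hbox{$p$ has a zero within distance $N\,|p(z)/p'(z)|$ of $z$.}
\end{equation}

{\bf 1.2. -- Overlaps of small weight --}
Put $s(z):=\log(|z|/\rho)$. Let $N_n(\lambda)$ be the number of distinct sums
$\sum_{j<n}a_j\lambda^j$ with $a_j\in\{0,1\}$. The set $A_\lambda$ is covered
by $N_n(\lambda)$ discs of radius $O(|\lambda|^n)$. Hence, if $\lambda\in U$
and $N_n(\lambda)=O(2^ne^{-cn})$ with $c\ge2s(\lambda)$, its upper box
dimension satisfies
\begin{equation}\label{dim}
\dimB A_\lambda\le2\,\frac{\log2-c}{\log2-2s(\lambda)}
\le2-2\big(c-2s(\lambda)\big).
\end{equation}

Let $P=\sum p_jz^j\in\B$ be a polynomial. We say that $P$ {\it occurs} at
place $i$ in the word $a_0\dots a_{n-1}\in\{0,1\}^n$, where
$0\le i<n-\deg P$, if $a_{i+j}=1$ whenever $p_j=1$ and $a_{i+j}=0$ whenever
$p_j=-1$.

\begin{lemma}\label{overlap}
Suppose that $P(\lambda)=0$. Then

(i) $N_n(\lambda)$ is at most the number of words of length $n$ in which $P$
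does not occur;

(ii) if $w(P)\le k$, then $N_n(\lambda)=O(2^ne^{-cn})$ with $c=2^{-k}k^{-2}$.
\end{lemma}

\noindent{\bf Proof.} (i) : If $P$ occurs at place $i$, subtracting $z^iP(z)$
from $\sum a_jz^j$ produces another word of $\{0,1\}^n$ with the same value at
$\lambda$. It is lexicographically smaller, because $p_0=1$. So $P$ does not
occur in the smallest word having a given value.

(ii) : A translate of $\{j\;;\;p_j\ne0\}$ meets at most $k^2$ translates,
itself included. We can thus select at least $(n-\deg P)/k^2$ places whose
translates are pairwise disjoint. In a uniformly random word, the occurrences
at these places are independent events of probability at least $2^{-k}$.\qed

{\bf 1.3. -- Conjugates --}
The zeros of polynomials in $\B$ are algebraic units. The {\it Mahler measure}
$M(\lambda)$ of a unit is the product of the moduli of its conjugates outside
the unit circle, and $M(\lambda)=M(1/\lambda)$. If $\lambda\in U$ is the
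inverse of a complex PV number, its Mahler measure is $|\lambda|^{-2}<2$.

A polynomial $R$ is {\it reciprocal} if $R(x)=\pm x^{\deg R}R(1/x)$. The
{\it non-reciprocal part} of an integer polynomial is what remains after its
irreducible reciprocal factors have been removed.

\begin{theorem}\label{schinzel}{\rm\cite{Sch,FFK}}
Let $f,g$ be coprime in $\mathbb Z[x]$, with $f(0)g(0)\ne0$. For all large
$m$, the non-reciprocal part of $x^mf(x)+g(x)$ is irreducible or equal to
$\pm1$, except possibly in the following two cases:

(a) $-fg$ is a $p$-th power for some prime $p$ dividing $m$;

(b) $4$ divides $m$ and, for some sign $\varepsilon$, one of
$\varepsilon f,\varepsilon g$ is a fourth power and the other is four times a
fourth power.
\end{theorem}

\begin{lemma}\label{conj}
Let $f,g$ be as in Theorem~\ref{schinzel}. Assume that $fg$ has a simple zero
and that $f(x)f(1/x)-g(x)g(1/x)$ is not identically zero. Then, for all large
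$m$, the zeros of $x^mf(x)+g(x)$ off the unit circle are conjugate to one
another.
\end{lemma}

\noindent{\bf Proof.} The simple zero excludes (a) and (b). Let $\alpha$ be a
zero of a reciprocal factor of $x^mf+g$. Then $1/\alpha$ is a zero as well,
whence $f(\alpha)f(1/\alpha)=g(\alpha)g(1/\alpha)$. So $\alpha$ lies in a
finite set independent of $m$. As $f$ and $g$ are coprime, a given $\alpha$
with $|\alpha|\ne1$ is a zero of $x^mf+g$ for at most one $m$. Therefore, for
large $m$, all the zeros off the unit circle belong to the non-reciprocal
part.\qed

\section{Zeros of small weight near the critical circle}

{\bf 2.1. -- Statement and outline --}
In view of (\ref{dim}) and Lemma~\ref{overlap}, we look for a zero $\mu\in U$
of a polynomial $P\in\B$ such that $s(\mu)$ is much smaller than $2^{-w(P)}$.

\begin{theorem}\label{sparse}
Every point of the critical circle is a limit of points $\mu\in U$ each of
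which is a zero of a polynomial $P\in\B$ satisfying
$$
2^{-w(P)}\ge s(\mu)^{0.98}.
$$
\end{theorem}

Informally, we add monomials to $P$ in order to correct the modulus of its
zero, and we let the argument drift. Each monomial halves $2^{-w(P)}$, so it
must divide the radial error by more than $2$. Lemma~\ref{step} achieves this,
and Lemma~\ref{start} provides a polynomial from which to begin.
\medskip

{\bf 2.2. -- Radial displacement of a zero --}
Fix a non-real $\lambda=\rho e^{i\theta}$ and $F=\sum f_jz^j\in\B$ with
$F(\lambda)=0$. By Lemma~\ref{zeros}~(ii) we may put
$$
\omega:=-\frac1{\lambda F'(\lambda)},\qquad
u_j:=\re(\omega\lambda^j),\qquad t_j:=|u_j|.
$$
In this section the constants may depend on $\lambda$ and $F$. Since $\lambda$
is not real, there is $c_0>0$ such that, for every $j$,
\begin{equation}\label{size}
t_j\le|\omega|\rho^j\qquad\hbox{and}\qquad
\max\{t_{j+1},t_{j+2}\}\ge c_0\rho^j.
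\end{equation}
Let $\B_m$ be the set of $G\in\B$ which agree with $F$ up to degree $m$. Let
$\Delta_m$ be the disc of centre $\lambda$ and radius
$30\rho^m/|F'(\lambda)|$.

\begin{lemma}\label{move}
For $m$ large, every $G\in\B_m$ has exactly one zero $Z_G$ in $\Delta_m$.
Write $s(G):=s(Z_G)$. If $G,H\in\B_m$ and $H-G=\sum_{j>m}e_jz^j$, then the
quantity $s(H)-s(G)-\sum_je_ju_j$ is

(i) $O(m\rho^{2m})$ in all cases;

(ii) $O\big(m^2\rho^m\sum_j|e_j|\rho^j\big)$ if $e_j=0$ for all $j>m^2$.
\end{lemma}

\noindent{\bf Proof.} Let $\rho_m=\rho+O(\rho^m)$ be the largest modulus of a
point of $\Delta_m$. For $m$ large we have $\rho_m\le3/4$ and
$\rho_m^j\le2\rho^j$ for all $j\le m^2$. On the boundary of $\Delta_m$ we get
$|G-F|\le12\rho^m$ and $|F|\ge15\rho^m$, so the first claim follows from
Rouch\'e's theorem.

On $\Delta_m$ we have $G'=F'(\lambda)+O(m\rho^m)$. Since
$G(Z_H)-G(Z_G)=-\sum_je_jZ_H^j$, it follows that
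$$
\log Z_H-\log Z_G=\big(1+O(\rho^m)\big)\frac{Z_H-Z_G}{\lambda}
=\big(1+O(m\rho^m)\big)\,\omega\sum_je_jZ_H^j.
$$
Moreover $Z_H^j-\lambda^j=O(j\rho^m\rho_m^j)$. Taking real parts, we see that
the quantity in the statement is
$O\big(\rho^m\sum_{j>m}j|e_j|\rho_m^j\big)$. This gives both (i) and (ii).\qed

{\bf 2.3. -- The initial polynomial --}
Put
$$
r_m:=\sum_{j>m}f_ju_j\qquad\hbox{and}\qquad\sigma_m:=\sum_{j>m}t_j.
$$
Then $|r_m|\le\sigma_m$, and $c_0\rho^m\le\sigma_m=O(\rho^m)$ by (\ref{size}).

\begin{definition}
The pair $(\lambda,F)$ is {\em flexible} if
$\;\limsup_m\rho^{-m}(\sigma_m-|r_m|)>0$.
\end{definition}

\begin{lemma}\label{flexible}
For almost every $\lambda$ on the critical circle, $(\lambda,F)$ is flexible
for every $F\in\B$ vanishing at $\lambda$.
\end{lemma}

\noindent{\bf Proof.} Assume that $\theta/\pi$ is irrational and that
$\sigma_m-|r_m|=o(\rho^m)$. If $r_mr_{m+1}\le0$, then $|r_m|\le t_{m+1}$, so
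that $\sigma_m-|r_m|\ge\sigma_{m+1}\ge c_0\rho^{m+1}$. Hence $r_m$ has a
constant sign $\varepsilon$ for large $m$. Then
$\sigma_m-|r_m|=\sum_{j>m}(t_j-\varepsilon f_ju_j)$ is a sum of nonnegative
terms, and therefore $t_j-\varepsilon f_ju_j=o(\rho^j)$. With
$\psi:=\arg(\varepsilon\omega)$, this means that
$$
|\cos(j\theta+\psi)|-f_j\cos(j\theta+\psi)\longrightarrow0.
$$
So $f_j=\sgn\cos(j\theta+\psi)$ for all large $j$ such that
$|\cos(j\theta+\psi)|\ge1/100$. By equidistribution, the other indices have
density less than $1/100$.

Choose $\theta',\psi'\in N^{-2}\mathbb Z\cap[0,2\pi]$ within $N^{-2}$ of
$\theta,\psi$ modulo $2\pi$. For all large $N$, the word $f_1\dots f_N$
differs from $(\sgn\cos(j\theta'+\psi'))_{j=1}^N$ in at most $N/100$ places.
Let $\mathcal P_N$ be the set of polynomials of $\B$ of degree at most $N$
whose coefficients have this property for some pair $(\theta',\psi')$ of the
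grid. This set does not depend on $\lambda$ or $F$, and
$$
\#\mathcal P_N=O\Big(N^4\sum_{i\le N/100}\binom Ni2^i\Big)=O(2^{N/4}).
$$
For all large $N$, the truncation $F_N$ of $F$ at degree $N$ belongs to
$\mathcal P_N$ and satisfies $|F_N(\lambda)|\le3\rho^N$ and
$|F_N'(\lambda)|\ge1/N$. By (\ref{newton}), $\lambda$ then belongs to the set
$W_N$ of points of the circle lying within $3N^2\rho^N$ of a zero of an
element of $\mathcal P_N$. The length of $W_N$ is $O(N^32^{-N/4})$, so
$\liminf_NW_N$ is a null set.\qed

\begin{lemma}\label{start}
Let $(\lambda,F)$ be flexible. For infinitely many $m$, there exist
$n\in[m,2m]$ and a polynomial $P_0\in\B_m$ of degree at most $n$ such that
$$
|s(P_0)|\le1.5\,\max_{j>n}t_j.
$$
\end{lemma}

\noindent{\bf Proof.} There is $\eta>0$ such that
$\sigma_m-|r_m|\ge\eta\rho^m$ for infinitely many $m$. For such an $m$, let
$n\ge m$ be the largest integer with $\sum_{m<j\le n}t_j\le|r_m|$. Then
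$\sigma_n\ge\eta\rho^m$, whence $n=m+O(1)$. Put
$$
P_0(z):=\sum_{j\le m}f_jz^j+\sgn(r_m)\sum_{m<j\le n}\sgn(u_j)z^j.
$$
Since $s(F)=0$, Lemma~\ref{move}~(i) gives
$s(P_0)=\sgn(r_m)\sum_{m<j\le n}t_j-r_m+O(m\rho^{2m})$. Thus
$|s(P_0)|\le t_{n+1}+O(m\rho^{2m})$, and we conclude by (\ref{size}).\qed

{\bf 2.4. -- One correction --}
The sequence $(t_j)$ oscillates. The next lemma limits, uniformly in $\theta$,
how abruptly it can drop.

\begin{lemma}\label{drop}
Let $t'\ge t''$ be the two largest of the four terms $t_{j+1},\dots,t_{j+4}$.
Then $t_j\le2t'+\frac43t''$.
\end{lemma}

\noindent{\bf Proof.} It is enough to find real numbers $b_1,\dots,b_4$ with
$$
\sum_ib_i\lambda^i=1,\qquad\max_i|b_i|\le2,\qquad\sum_i|b_i|\le10/3,
$$
because then $u_j=\sum_ib_iu_{j+i}$. This problem is unchanged when $\lambda$
is replaced by $-\lambda$, so we may assume that $c:=2\re\lambda$ lies in
$[0,\sqrt2]$. From $\lambda^2=c\lambda-1/2$ we get
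$$
\lambda^3=(c^2-1/2)\lambda-c/2\qquad\hbox{and}\qquad
\lambda^4=(c^3-c)\lambda-(2c^2-1)/4,
$$
so each of the following rows satisfies $\sum_ib_i\lambda^i=1$:
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\hbox{range of }c&(b_1,b_2,b_3,b_4)&\sum_i|b_i|\\ \hline
0\le c\le2/3&(2c,\,-2,\,0,\,0)&2c+2\\
2/3\le c\le1&(1,\,4c^2-2c-2,\,2-4c,\,0)&1+6c-4c^2\\
1\le c\le\sqrt{3/2}&(2c-1/c,\,0,\,-2/c,\,0)&2c+1/c\\
\sqrt{3/2}\le c\le\sqrt2&\frac4{2c^2-1}(c^3-c,\,0,\,0,\,-1)&
\frac{4(c^3-c+1)}{2c^2-1}
\end{array}
$$
Both bounds are immediate in the first three rows. In the last one,
$|b_4|\le2$ and $0<b_1=2c\big(1-1/(2c^2-1)\big)\le4\sqrt2/3<2$. There the
bound on the sum amounts to $12c^3-20c^2-12c+22\le0$, and this cubic is convex
on the range and negative at both ends.\qed

\begin{lemma}\label{step}
Let $x>0$, and let $j$ be the largest index such that $t_j>0.62\,x$ (assumed
to exist). There are a set $J\subset\{j,\dots,j+4\}$ with one or two elements
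and signs $(\varepsilon_i)_{i\in J}$ such that
$y:=x+\sum_{i\in J}\varepsilon_iu_i$ satisfies:

(i) $|y|\le0.45\,x$ if $\#J=1$, and $|y|\le0.24\,x$ if $\#J=2$;

(ii) $1.6\,|y|+0.01\,x\le t_i\le1.6\,x$ for every $i\in J$.

\noindent Moreover $\rho^j\le x/c_0$.
\end{lemma}

\noindent{\bf Proof.} The last claim follows from (\ref{size}) and the
maximality of $j$. For the rest, divide all quantities by $x$, so that $x=1$.
Let $t'\ge t''$ be as in Lemma~\ref{drop}; then $t'\le0.62$. There are three
cases.
\smallskip

$\bullet$ {\it The case $t_j\le1.45$. --} Take $J=\{j\}$ and $y=1-t_j$, so that
$|y|\le0.45$. If $t_j\le1$, then $t_j-1.6|y|=2.6\,t_j-1.6>0.01$. If $t_j>1$,
then $t_j-1.6|y|\ge0.28$.
\smallskip

$\bullet$ {\it The case $1.45<t_j\le1.6$. --} Take $y=1-t_j+t'$.
Lemma~\ref{drop} gives $t'\ge0.3\,t_j$. Hence $-0.12\le y\le0.17$ and
$t'>0.43$, which yields (i) and (ii).
\smallskip

$\bullet$ {\it The case $t_j>1.6$. --} Take $y=1-t'-t''$. Lemma~\ref{drop} gives
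$t''>1.2-1.5\,t'$. Hence $t''>0.27$ and $0.89<t'+t''\le1.24$, so that
$-0.24\le y<0.11$. If $y\ge0$, then $1.6|y|+0.01<0.27<t''$. If $y<0$, then
$|y|\le t''-0.38$, whence $t''-1.6|y|\ge0.608-0.6\,t''>0.2$.\qed

\noindent{\bf Proof of Theorem~\ref{sparse}.} By Lemmas~\ref{zeros} and
\ref{flexible}, it suffices to approximate a point $\lambda$ which belongs to
a flexible pair $(\lambda,F)$. Take $m,n,P_0$ as in Lemma~\ref{start}, with
$m$ large, and put $\delta:=2^{-200n}$. For $P\in\B_m$ let
$x(P):=|s(P)-\delta|$. Call a polynomial $P=\sum p_iz^i\in\B_m$
{\it admissible} if
\begin{itemize}
\item[(A)] $t_j>0.62\,x(P)$ for some $j>n$;
\item[(B)] $t_i>1.6\,x(P)$ for every $i>n$ such that $p_i\ne0$.
\end{itemize}
The polynomial $P_0$ is admissible. Indeed (B) is void, and (A) holds because
$0.62\times1.5<1$ while $\delta=o(\max_{j>n}t_j)$ by (\ref{size}).

Let $P$ be admissible with $x:=x(P)>\delta/2$, and apply Lemma~\ref{step} to
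$x$. By (A), all the elements of $J$ exceed $n$. By (B) and
Lemma~\ref{step}~(ii), $p_i=0$ for $i\in J$. Therefore
$$
\widetilde P(z):=P(z)+\sgn\big(s(P)-\delta\big)\sum_{i\in J}\varepsilon_iz^i
$$
belongs to $\B_m$. For $i\in J$ we have $|\omega|\rho^i\ge t_i\ge\delta/200$,
so $i\le800m+O(1)\le m^2$. Also $\rho^i\le x/c_0$. Lemma~\ref{move}~(ii) thus
gives
$$
x(\widetilde P)\le|y|+O(m^2\rho^m)\,x\le|y|+10^{-4}x
$$
for $m$ large, uniformly in $P$. As $0.2401=0.49^2$, Lemma~\ref{step}~(i)
yields
\begin{equation}\label{gain}
x(\widetilde P)\le0.49^{\#J}\,x(P).
\end{equation}
Hence (A) still holds for $\widetilde P$, and so does (B) at the indices
already used by $P$. At the indices of $J$, (B) follows from
Lemma~\ref{step}~(ii). So $\widetilde P$ is admissible.

Starting from $P_0$, we repeat this operation until we first reach a
polynomial $P$ with $x(P)\le\delta/2$. Let $d$ be the total number of
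monomials added. If $d>0$, then (\ref{gain}), applied up to the last step but
one, gives $0.49^{d-2}x(P_0)>\delta/2$. Since $x(P_0)=O(\rho^n)$, we have
$0.49^d>\delta$ in all cases, provided $m$ is large. Now
$\log2/\log(1/0.49)<0.972$ and $2^{-n}=\delta^{0.005}$, whence
$$
2^{-w(P)}\ge2^{-n-1-d}\ge\tfrac12\,\delta^{0.977}.
$$
The zero $\mu:=Z_P$ satisfies $\delta/2\le s(\mu)\le3\delta/2$ and
$|\mu-\lambda|=O(\rho^m)$. For $m$ large it lies in $U$, and
$\frac12\delta^{0.977}\ge s(\mu)^{0.98}$.\qed

\section{Singular parameters which are not of PV type}

{\bf 3.1. -- The main result --}
For $K\ge2$, let $\E_K$ be the set of algebraic units $\lambda\in U$ such that
$$
M(\lambda)>K\qquad\hbox{and}\qquad
\dimB A_\lambda\le2-(|\lambda|-\rho)^{0.99}.
$$
If $\lambda\in\E_K$, then $A_\lambda$ has zero area, so $\nu_\lambda$ is
singular. Furthermore $1/\lambda$ has a conjugate outside the unit circle
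other than $1/\lambda$ and $1/\bar\lambda$, so it is not a complex PV number.
Put $\E_K^{(0)}:=\E_K$, and let $\E_K^{(h+1)}$ be the set of non-isolated
points of $\E_K^{(h)}$.

\begin{theorem}\label{main}
For every $K\ge2$ and every $h\ge0$, the closure of $\E_K^{(h)}$ contains the
whole circle $|\lambda|=2^{-1/2}$. In particular, there are infinitely many
$\lambda\in U$ such that $\nu_\lambda$ is singular and $1/\lambda$ is not a
complex PV number.
\end{theorem}

\begin{remark}{\rm
(1) : By \cite{SS}, the set of $\lambda\in U$ with $\dim\nu_\lambda<2$ has
packing dimension zero. Theorem~\ref{main} shows that its closure has
Hausdorff dimension at least one. The case $h=1$ shows that the non-PV
singular parameters also have accumulation points inside $U$.

(2) : The method does not apply on the real line. If a polynomial $P\in\B$
vanishes at $1/2+s$, its first coefficients are forced to be $1,-1,\dots,-1$,
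and $2^{-w(P)}=O(s)$. We do not know whether there are infinitely many
singular non-PV parameters in $(1/2,1)$.}
\end{remark}

Theorem~\ref{main} will follow from Theorem~\ref{sparse} and the next lemma,
which raises the Mahler measure at a bounded cost in weight.

\begin{lemma}\label{perturb}
For every $K$ there is an integer $q$ with the following property. If $\mu$ is
a zero of a polynomial $P\in\B$ and $|\mu|<1$, then $\mu$ is a limit of
numbers $\mu'\ne\mu$ such that $M(\mu')>K$ and $\mu'$ is a zero of a
polynomial of $\B$ of weight $w(P)+q$.
\end{lemma}

\noindent{\bf Proof.} Let $\tau=(1+\sqrt5)/2$. Choose $r\ge1$ with $\tau^r>K$
and put $q:=3^r$. For $l\ge1$ the polynomial
$$
Q(z):=\prod_{i=0}^{r-1}\big(1+z^{3^il}-z^{2\cdot3^il}\big)
$$
belongs to $\B$ and has weight $q$. Its zeros are simple and lie on the
circles $|z|=\tau^{\pm1/(3^il)}$. The product of the moduli of those outside
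the unit circle is $\tau^r$. Fix $l$ so large that $P$ has no zero on these
circles. Then $P$ and $Q$ are coprime, and $Q(z)Q(1/z)-P(z)P(1/z)$ does not
vanish at the zeros of $Q$. So Lemma~\ref{conj} applies to $G_m:=P+z^mQ$,
which belongs to $\B$ and has weight $w(P)+q$ when $m>\deg P$.

We have $G_m\to P$ locally uniformly in $|z|<1$, and $z^{-m}G_m\to Q$ locally
uniformly in $|z|>1$. By Hurwitz's theorem, $G_m$ has a zero $\mu_m\to\mu$, and
$\mu_m\ne\mu$ because $Q(\mu)\ne0$. Likewise, each zero of $Q$ outside the unit
circle is a limit of zeros of $G_m$. For large $m$ these zeros are conjugates
of $\mu_m$. Hence $\liminf_mM(\mu_m)\ge\tau^r>K$.\qed

\noindent{\bf Proof of Theorem~\ref{main}.} Let $D$ be an open disc centred on
the critical circle. By Theorem~\ref{sparse}, there are $\mu\in D\cap U$, with
$s:=s(\mu)$ as small as we wish, and a polynomial $P\in\B$ such that
$P(\mu)=0$ and $2^{-w(P)}\ge s^{0.98}$. Let $q$ be given by
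Lemma~\ref{perturb}. For $i\ge1$, let $\mathcal Z_i$ be the set of
$z\in D\cap U$ such that $s(z)<2s$, $z$ is a zero of a polynomial of $\B$ of
weight at most $w(P)+iq$, and $M(z)>K$. These sets increase with $i$. By
Lemma~\ref{perturb}, $\mathcal Z_1$ is not empty, and no point of
$\mathcal Z_i$ is isolated in $\mathcal Z_{i+1}$.

Put $k:=w(P)+(h+1)q$ and $c:=2^{-k}k^{-2}$. Then
$c\ge c_1s^{0.98}/\log^2(1/s)$ for small $s$, where $c_1>0$ depends only on
$h$ and $q$. If $s$ is small enough, Lemma~\ref{overlap}~(ii) and (\ref{dim})
give, for every $z\in\mathcal Z_{h+1}$,
$$
2-\dimB A_z\ge2(c-4s)\ge(2s)^{0.99}\ge(|z|-\rho)^{0.99},
$$
where we have used $|z|-\rho\le s(z)$. Thus $\mathcal Z_{h+1}\subset\E_K$. By
induction, $\mathcal Z_{h+1-i}\subset\E_K^{(i)}$ for $0\le i\le h$. In
particular $\E_K^{(h)}$ meets $D$.\qed

{\bf 3.2. -- The Fourier transform --}
In the PV case, singularity is proved by showing that the Fourier transform
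does not tend to zero. This test fails for all our examples, as one sees from
the planar version of an argument of Salem \cite{Sal}.

\begin{proposition}\label{rajchman}
Let $\lambda\in U$, and suppose that $\beta=1/\lambda$ is an algebraic integer
but not a complex PV number. Then $\widehat\nu_\lambda(\xi)\to0$ as
$|\xi|\to\infty$.
\end{proposition}

\noindent{\bf Proof.} We have
$\widehat\nu_\lambda(\xi)=\prod_{n\ge0}\cos\big(2\pi\re(\bar\xi\lambda^n)\big)$.
Suppose that $|\widehat\nu_\lambda(\xi_k)|\ge c>0$ with $|\xi_k|\to\infty$.
Write $2\bar\xi_k=\gamma_k\beta^{n_k}$ with $1\le|\gamma_k|\le|\beta|$, and let
$\gamma$ be a limit point of $(\gamma_k)$. Then
$\prod_{j\ge0}|\cos(\pi\re(\gamma\beta^j))|\ge c$, so there are integers $L_j$
with $L_j-\re(\gamma\beta^j)\to0$.

For large $j$ these integers satisfy the recurrence given by the minimal
polynomial of $\beta$, since the defect is an integer tending to zero. Hence
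$L_j=\sum_ic_i\beta_i^j$ for large $j$, where the $\beta_i$ are the conjugates
of $\beta$. As the $L_j$ are rational, the $c_i$ are conjugate to one another.
A linear combination of the sequences $(\beta_i^j)_j$ which tends to zero
involves no $\beta_i$ of modulus $\ge1$. So the coefficient of $\beta^j$ is
$\gamma/2\ne0$, whereas $c_i=0$ for any conjugate $\beta_i\ne\beta,\bar\beta$
of modulus $\ge1$. Such a conjugate exists by hypothesis, and this is a
contradiction.\qed

\section{An explicit family}

{\bf 4.1. -- The parameters --}
Let $T(x):=x^7-x^6+x^5+x^4-1$ and $x_0:=0.8326+1.134\,i$. One finds
$T(x_0)\approx-0.000172+0.000635\,i$ and $T'(x_0)\approx17.14-7.74\,i$, so that
$|T(x_0)|<7\cdot10^{-4}$ and $|T'(x_0)|>18$. By (\ref{newton}), $T$ has a zero
$\beta$ with $|\beta-x_0|<3\cdot10^{-4}$. Consequently
\begin{equation}\label{modulus}
1.9783<|\beta|^2<1.9801\qquad\hbox{and}\qquad0<2s(1/\beta)<0.011.
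\end{equation}
By Hurwitz's theorem, $x^mT(x)+1$ has a zero $\beta_m\ne\beta$ which tends to
$\beta$ as $m\to\infty$. Put $\lambda_m:=1/\beta_m$.

\begin{theorem}\label{explicit}
For all large $m$, we have $\lambda_m\in U$ and
$\dimB A_{\lambda_m}<1.9996$, so that $\nu_{\lambda_m}$ is singular. The
number of conjugates of $\beta_m$ outside the unit circle tends to infinity
with $m$.
\end{theorem}

The number $\lambda_m$ is a zero of $R_m(z):=1-z+z^2+z^3-z^7+z^{m+7}$. The
constant in Lemma~\ref{overlap}~(ii) is too small for our purpose, so we count
the words without an occurrence of $R_m$ more carefully.
\medskip

{\bf 4.2. -- Counting words --}
Let $(a_j)_{j\in\mathbb Z}$ be independent fair bits, and let $B_i$ be the
event
$$
(a_i,a_{i+1},a_{i+2},a_{i+3},a_{i+7})=(1,0,1,1,0).
$$

\begin{lemma}\label{avoid}
Let $p:=0.0263$. For every finite set $I\subset\mathbb Z$, the probability that
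no $B_i$ with $i\in I$ holds is at most $(1-p)^{\#I}$.
\end{lemma}

\noindent{\bf Proof.} Let $q_i$ be the probability that no $B_l$ with $l\in I$
and $l\le i$ holds. This event depends only on the bits of index at most
$i+7$. Hence $q_{i-1}-q_i\le q_{i-8}/32$. As $0.95^{-7}/32<0.05$, induction
gives $q_i\ge0.95\,q_{i-1}$ for all $i$.

Among $B_{i-7},\dots,B_{i-1}$, only $B_{i-3}$ and $B_{i-6}$ are compatible with
$B_i$, and each of them meets $B_i$ in an event of probability $2^{-9}$. For
$i\in I$ we deduce that
$$
q_{i-1}-q_i\ge\frac{q_{i-8}}{32}-\frac{q_{i-11}+q_{i-14}}{512}
\ge\frac{16-0.95^{-3}-0.95^{-6}}{512}\,q_{i-8}\ge p\,q_{i-1},
$$
and the lemma follows.\qed

\noindent{\bf Proof of Theorem~\ref{explicit}.} Cut a uniformly random word of
length $n=b(m+7)$ into $b$ consecutive rows of length $m+7$, and number the
places in each row from $0$. For $1\le k<b$, let $I_k$ be the set of
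$i\in\{0,\dots,m-1\}$ such that row $k+1$ has the letter $1$ at place $i$. Let
$\Omega_k$ be the event that row $k$ satisfies no $B_i$ with $i\in I_k$. If
$R_m$ does not occur in the word, then $\Omega:=\bigcap_k\Omega_k$ holds.

By Lemma~\ref{avoid}, the probability of $\Omega_k$ given the rows
$k+1,\dots,b$ is at most $(1-p)^{\#I_k}$. Put $Y:=\sum_k\#I_k$. Integrating over
the rows $1,2,\dots$ in turn, we get
$\mathbb E\big[\mathbf 1_\Omega(1-p)^{-Y}\big]\le1$. The variable $Y$ is a sum
of $N:=(b-1)m$ independent fair bits, so Hoeffding's inequality gives
$$
\mathbb P(\Omega)\le(1-p)^{0.425N}+\mathbb P\{Y<0.425N\}
\le e^{-0.0113N}+e^{-0.01125N}.
$$
For $m\ge2000$, Lemma~\ref{overlap}~(i) thus gives
$N_n(\lambda_m)=O(2^ne^{-0.0112n})$ when $m+7$ divides $n$. This extends to all
$n$, because $N_{n+1}\le2N_n$. For large $m$, (\ref{modulus}) shows that
$\lambda_m\in U$ and $2s(\lambda_m)<0.011$. The bound on the dimension now
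follows from (\ref{dim}).

It remains to count the conjugates. We have $T(0)=-1$, and
$T'(x)=x^3(7x^3-6x^2+5x+4)>0$ for $x>0$, so $T$ has a simple positive zero.
Also $T(-1)^2=9\ne1$. By Lemma~\ref{conj}, for large $m$, every zero of
$x^mT(x)+1$ off the unit circle is a conjugate of $\beta_m$.

Next, $T(i)=1$ and $T'(i)=-2-10i$. Hence the function
$\theta\mapsto|T(e^{i\theta})|^2$ has value $1$ and derivative $4$ at $\pi/2$.
So there is $\zeta$ on the unit circle with $0<|T(\zeta)|<1$. Put
$x=\zeta e^{v/m}$. Along any subsequence on which $\zeta^m$ has a limit $\chi$,
the function $v\mapsto x^mT(x)+1$ converges locally uniformly to
$\chi T(\zeta)e^v+1$. The latter has infinitely many zeros, all with real part
$-\log|T(\zeta)|>0$. By Hurwitz's theorem, the number of zeros of $x^mT(x)+1$
outside the unit circle tends to infinity.\qed

\end{document}
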